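\documentclass[11pt]{amsart}
\usepackage{amssymb,bm,mathrsfs}
\usepackage{hyperref}

\newcommand{\kk}{{\bm{k}}}
\newcommand{\co}{\mathcal O}
\newcommand{\GG}{\mathscr G}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\sep}{\mathrm{sep}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\begin{document}
\title[The intersection formula in Lubin-Tate space]
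{A short proof of the intersection formula in Lubin-Tate space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Howard-Li formula for the intersection of two
quadratic cycles in a Lubin-Tate space, at every Drinfeld level. The main point
is that a resultant annihilates the level structure along the intersection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}


Howard and Li \cite{HL}, building on \cite{Li}, expressed the intersection
multiplicity of two quadratic cycles in a Lubin-Tate space as the integral of an
inverse resultant. We reprove their formula in full, using only Drinfeld's
foundational results on formal modules and textbook algebra.


\subsection{Two cycles}


Throughout, $F$ is a nonarchimedean local field of arbitrary characteristic,
$\pi$ is a uniformizer, and $|\pi|^{-1}=q=\#(\co_F/\pi\co_F)$. We write
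$\breve F$ for the completed maximal unramified extension, and $\kk$ for its
residue field.

Let $\GG$ be a formal $\co_F$-module over $\kk$ of dimension one and height $2h$.
By \cite[Propositions 1.7 and 4.2]{Dr}, its endomorphism ring is the maximal order
$\co_B$ of a central division $F$-algebra $B$ of dimension $4h^2$, and its
deformation space is
\[
X\cong \Spf\big(\co_{\breve F}[[T_1,\ldots,T_{2h-1}]]\big).
\]
For $i\in\{1,2\}$, take a separable quadratic field extension $K_i/F$ and an
$\co_F$-algebra map $\Phi_i:\co_{K_i}\to\co_B$. The deformations to which $\Phi_i$
lifts form a closed formal subscheme $Y_i\subset X$. The number to be computed is
\[
I(\Phi_1,\Phi_2)=\len(Y_1\cap Y_2).
\]
All intersections are scheme-theoretic, and $\len$ is the length of the coordinate
ring as an $\co_{\breve F}$-module.


\subsection{The invariant of a pair}
\label{ss:intro invariant}


Denote the conjugation of $K_i/F$ by a bar, and choose $x_i$ with
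$\co_{K_i}=\co_F[x_i]$. Then $d_i=(x_i-\bar x_i)^2$ generates the discriminant of
$K_i/F$. Conjugating both factors gives an involution of $K=K_1\otimes_FK_2$, whose
fixed ring $K_3$ is a quadratic \'etale $F$-algebra. It contains
\[
u=x_1\bar x_2+\bar x_1x_2\quad\mbox{and}\quad v=(x_1-\bar x_1)(x_2-\bar x_2),
\]
and $v$ is a unit because $v^2=d_1d_2$.

Let $A$ be a central simple $F$-algebra of dimension $4h^2$. Any pair of
$F$-algebra embeddings $\Phi_i:K_i\to A$ has associated elements
\begin{equation}\label{ws}
\begin{aligned}
\bw&=\Phi_1(x_1)\Phi_2(x_2)+\Phi_2(\bar x_2)\Phi_1(\bar x_1)\in A,\\
\bs&=v^{-1}(\bw-u)\in A\otimes_FK_3.
\end{aligned}
\end{equation}
This $\bs$ is the element of the same name in \cite{HL}; see \S\ref{ss:same s}. We
check in \S\ref{ss:wz} that its reduced characteristic polynomial is the square of a
unique monic $\Inv_{(\Phi_1,\Phi_2)}\in K_3[T]$, called the \emph{invariant
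polynomial}. Following \cite{HL}, we call the pair \emph{regular semisimple} when
$\bs$ is a unit and $K_3[\bs]$ is \'etale of rank $h$ over $K_3$.


\subsection{The formula of Howard and Li}


Return to $A=B$, and choose $\co_F$-algebra embeddings
$\Psi_i:\co_{K_i}\to M_{2h}(\co_F)$. For $g\in\GL_{2h}(\co_F)$ put
\[
R(g)=\Res\big(\Inv_{(\Phi_1,\Phi_2)},\Inv_{(\Psi_1,g\Psi_2g^{-1})}\big)\in K_3 .
\]
Its square lies in $F$ by \eqref{rescale} below, and $|R(g)|$ means
$|R(g)^2|^{1/2}$.

\begin{bigtheorem}[Howard-Li]\label{thmA}
Assume that $(\Phi_1,\Phi_2)$ is regular semisimple. Then $|R(g)|$ never vanishes,
$I(\Phi_1,\Phi_2)$ is finite, and
\[
I(\Phi_1,\Phi_2)=c(0)\cdot|d_1d_2|^{-h^2/2}\int_{\GL_{2h}(\co_F)}\frac{dg}{|R(g)|},
\]
where $dg$ is the Haar measure of total mass one and
\[
c(0)=\frac{\#\GL_{2h}(\co_F/\pi\co_F)}
{\#\GL_h(\co_{K_1}/\pi\co_{K_1})\cdot\#\GL_h(\co_{K_2}/\pi\co_{K_2})}.
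\]
\end{bigtheorem}

We obtain this as the level zero case of Theorem \ref{thm:final}, which is the
formula at arbitrary Drinfeld level \cite[Theorem 4.4.2]{HL}.


\subsection{The method}


The overall plan is due to Li \cite{Li}: compute the intersection high in the
Lubin-Tate tower by relating it to one on $\GG^{2h}$, and then descend by a
projection formula. The hard step has been the computation at high level. For it,
\cite{HL} invokes the comparison theorem \cite[Theorem 4.1]{Li}, which approximates
the tower and its cycles by those of $\GG^{2h}$. When $K_1=K_2$ is unramified,
Mihatsch \cite{Mih} has given an analytic alternative.

We replace this step by the following observation. Let $\bw$ and $\bw'$ be the
elements \eqref{ws} for $(\Phi_1,\Phi_2)$ and $(\Psi_1,\Psi_2)$. They are zeros of
monic polynomials $Q,Q'\in\co_F[T]$ of degree $h$. Along the intersection of the two
cycles, the level structure $t$ satisfies $\bw\circ t=t\circ\bw'$, and therefore
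\[
\Res(Q,Q')\cdot t=0.
\]
Once the level exceeds the valuation of this resultant, the underlying structure of
level one is zero, and this forces the deformation to be constant. The intersection
is then \emph{equal} to an explicit finite subgroup scheme of $\GG^{2h}$, whose order
we compute to be $|\Res(Q,Q')|^{-1}$.

No result of \cite{HL} or \cite{Li} is assumed. The appendix records which ideas are
taken from those papers, and which of their steps are no longer needed.


\section{Pairs of quadratic embeddings}


This section contains the three algebraic lemmas that we need. The first two apply to
embeddings $\Phi_i:K_i\to A$ with $A$ as in \S\ref{ss:intro invariant}. The third is
particular to $A=B$.


\subsection{The polynomial $Q$}
\label{ss:wz}


Put $\tau_i=x_i+\bar x_i\in\co_F$, and abbreviate
\[
a_i=\Phi_i(x_i),\qquad \bar a_i=\Phi_i(\bar x_i)=\tau_i-a_i,\qquad
\bz=a_1a_2-a_2a_1 .
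\]

\begin{lemma}\label{lem:commute}
For $i\in\{1,2\}$ we have $\bz a_i=\bar a_i\bz$ and $\bw a_i=a_i\bw$.
\end{lemma}

\begin{proof}
Since $a_i^2-\tau_ia_i$ is central, $a_i\bz+\bz a_i-\tau_i\bz=0$. This is the first
relation. Up to sign, its left hand side is also the commutator of $a_i$ with
$\bw=a_1a_2+a_2a_1-\tau_2a_1-\tau_1a_2+\tau_1\tau_2$.
\end{proof}

Embed $K_1$ and $K_2$ in a separable closure $F^\sep$, and write
$A\otimes_FF^\sep=\End(V)$. The reduced characteristic polynomial of $a_i$ is a power
of its irreducible minimal polynomial, so $V$ is the sum of two eigenspaces of $a_i$,
each of dimension $h$.

\begin{lemma}\label{lem:Q}
The element $\bw$ has the same characteristic polynomial $Q$ on both eigenspaces of
$a_1$. Consequently $Q(\bw)=0$, the reduced characteristic polynomial of $\bw$ is
$Q^2$, and $Q\in F[T]$.
\end{lemma}

\begin{proof}
Define idempotents $p_1,p_2\in\End(V)$ of rank $h$ by
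\[
a_1=\bar x_1+(x_1-\bar x_1)p_1,\qquad \bar a_2=\bar x_2+(x_2-\bar x_2)p_2 .
\]
Substituting in \eqref{ws} gives
\begin{equation}\label{projectors}
\bw=u+v\,(p_1-p_2)^2 .
\end{equation}
The operator $(p_1-p_2)^2$ agrees with $p_1(1-p_2)$ on the image of $p_1$, and with
$(1-p_1)p_2$ on its kernel. It therefore suffices to show that
\[
\det\big(1-Tp_1(1-p_2)\big)=\det\big(1-T(1-p_1)p_2\big).
\]
This follows by taking determinants in the identity
\[
\big(1-Tp_1(1-p_2)\big)(1-Tp_2)=(1-Tp_1)\big(1-T(1-p_1)p_2\big)
\]
and cancelling $(1-T)^h$. Cayley-Hamilton gives $Q(\bw)=0$, and $Q$ is Galois
invariant because it is monic and $Q^2\in F[T]$.
\end{proof}

The lemma shows that the invariant polynomial exists and equals $v^{-h}Q(u+vT)$. If
$Q'$ is attached in the same way to a second pair $(\Psi_1,\Psi_2)$, then
\begin{equation}\label{rescale}
\Res(Q,Q')=v^{h^2}\cdot\Res\big(\Inv_{(\Phi_1,\Phi_2)},\Inv_{(\Psi_1,\Psi_2)}\big).
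\end{equation}


\subsection{Pairs in a division algebra}


Now let $A=B$, and let $D\subset B$ be the $F$-subalgebra generated by $a_1$ and
$a_2$. It is a division algebra. Regular semisimplicity enters the proof only through
the next lemma.

\begin{lemma}\label{lem:rss}
If $(\Phi_1,\Phi_2)$ is regular semisimple, then $\bz\in B^\times$ and $\dim_FD>2h$.
\end{lemma}

\begin{proof}
Let $u'=x_1x_2+\bar x_1\bar x_2$ be the conjugate of $u\in K_3$ over $F$. If $\bz=0$,
then $\Phi_1$ and $\Phi_2$ combine to an $F$-algebra map $K\to B$ sending $u'$ to
$\bw$. Hence $\bw$ is a zero of $(T-u)(T-u')\in F[T]$. This is impossible, since
$\bw-u=v\bs$ is a unit of $B\otimes_FK_3$, and so is its conjugate $\bw-u'$.

Thus $\bz\neq0$ and $D$ is noncommutative. The field $L=F[\bw]$ is central in $D$ by
Lemma \ref{lem:commute}, and has degree $h$ over $F$ because
$L\otimes_FK_3=K_3[\bs]$. An $L$-algebra of dimension at most two is commutative, so
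$\dim_LD>2$.
\end{proof}


\section{Intersections in the Lubin-Tate tower}


From now on the pair $\Phi_i:\co_{K_i}\to\co_B$ is regular semisimple. We compute the
order of a finite group scheme, identify that group scheme with the intersection at
high level, and then lower the level.


\subsection{Level structures}


Let $M=\co_F^{2h}$, on which $\co_{K_i}$ acts through $\Psi_i$, making it free of rank
$h$. We reserve $a_i,\bar a_i,\bw,Q$ for the pair $(\Phi_1,\Phi_2)$, and write
$b_i,\bar b_i,\bw',Q'$ for their counterparts for $(\Psi_1,\Psi_2)$. Both $Q$ and $Q'$
lie in $\co_F[T]$, as $\bw$ and $\bw'$ are integral. Set
\[
\rho=\Res(Q,Q')\in\co_F .
\]

Let $S$ be an Artinian local $\co_{\breve F}$-algebra with residue field $\kk$, and
let $G$ be a deformation of $\GG$ to $S$. A coordinate on $G$ identifies $G(S)$ with
the maximal ideal of $S$. For $m\ge1$, a \emph{structure of level $m$} on $G$ is an
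$\co_F$-linear map $t:M\to G(S)$ such that $\pi^mt=0$ and
\[
\prod_{e\in M/\pi M}\big(T-t(\pi^{m-1}e)\big)\quad\mbox{divides}\quad[\pi]_G(T).
\]
Let $X(m)$ be the functor of pairs $(G,t)$, with $X(0)=X$ and $t=0$ when $m=0$. For
$n\ge m$ the transition map $X(n)\to X(m)$ is $t\mapsto\pi^{n-m}t$.

We use the following standard facts \cite[\S4]{Dr}; see also \cite[\S2.1]{St}. To
invert $\pi$, we pass from the formal spectrum of a complete local ring to its
spectrum without changing notation.

\begin{theorem}[Drinfeld]\label{thm:drinfeld}
\leavevmode
\begin{enumerate}
\item For every deformation $G$, the reduction map $\End_{\co_F}(G)\to\co_B$ is
injective.
\item The functor $X(m)$ is represented by a regular complete local ring of dimension
$2h$, finite and flat over that of $X$. For $m\ge1$, its maximal ideal is generated by
the values of the universal level structure.
\item After inverting $\pi$, the $\pi^m$-torsion of the universal deformation $G$ is
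finite \'etale over $X$, and $X(m)$ is the scheme of $\co_F$-linear isomorphisms
$M/\pi^mM\cong G[\pi^m]$.
\end{enumerate}
\end{theorem}

Let $Y_i(m)\subset X(m)$ be the closed locus where $a_i$ lifts to $G$ and $a_it=tb_i$.
These are the cycles of \cite[\S4.4]{HL}, and $Y_i(0)=Y_i$.


\subsection{A finite group scheme}


Inside the formal $\co_F$-module $\Hom_{\co_F}(M,\GG)\cong\GG^{2h}$ over $\kk$,
consider the closed subgroup
\[
Z=\{f : a_1f=fb_1\mbox{ and }a_2f=fb_2\}.
\]

Recall that an endomorphism $C\in M_h(\co_B)$ of $\GG^h$ has finite kernel exactly
when it is invertible in $M_h(B)$, and that in this case
\begin{equation}\label{degree}
\len(\ker C)=|\Nrd(C)|^{-1}.
\end{equation}
Indeed, row and column operations over $\co_B$ make $C$ diagonal. This reduces the
formula to the case of a uniformizer $\Pi\in\co_B$ acting on $\GG$, where both sides
are $q$ because $\Pi^{2h}\in\pi\co_B^\times$.

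\begin{proposition}\label{prop:order}
We have $\rho\neq0$ and $\len(Z)=|\rho|^{-1}$.
\end{proposition}

\begin{proof}
Define endomorphisms of $\Hom_{\co_F}(M,\GG)$ by
\[
\partial_if=a_if-fb_i,\qquad \bar\partial_if=a_if-f\bar b_i=fb_i-\bar a_if .
\]
Their kernels $\bY_i$ and $\overline\bY_i$ consist of the $\co_{K_i}$-linear and the
conjugate-linear maps. Evaluation on an $\co_{K_i}$-basis of $M$ identifies each of
them with $\GG^h$. The quadratic equation of $x_i$ gives
$\partial_i\bar\partial_i=\bar\partial_i\partial_i=0$, so there are homomorphisms
\begin{equation}\label{two arrows}
\bY_1\xrightarrow{\ \partial_2\ }\overline\bY_2\xrightarrow{\ \bar\partial_1\ }\bY_1
\end{equation}
with kernels $Z=\bY_1\cap\bY_2$ and $\overline Z=\overline\bY_1\cap\overline\bY_2$,
respectively.

We first show that these kernels are finite of the same length. Let
$C\in M_h(\co_B)$ be the matrix of the first arrow. In the same coordinates, a vector
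of $B^h$ killed by $C$ is an $\co_F$-linear map $f:M\to B$ with $a_if=fb_i$ for both
$i$. The $F$-span of $f(M)$ is then a left $D$-vector space of $F$-dimension at most
$2h$, so it is zero by Lemma \ref{lem:rss}. Hence $C$ is invertible in $M_h(B)$.

The entries of $C$ are noncommutative polynomials in $a_1$ and $a_2$, whose
coefficients lie in $\co_F$ and depend only on the $b_i$ and the chosen bases.
Replacing both $a_i$ by $\bar a_i=\bz a_i\bz^{-1}$ therefore turns $C$ into
$\bz C\bz^{-1}$. It also turns $Z$ into $\overline Z$. By \eqref{degree},
\[
\len(Z)=\len(\overline Z)<\infty .
\]

Next we compute the composition \eqref{two arrows}. A point $f$ of $\bY_1$ satisfies
$a_1f=fb_1$ and $\bar a_1f=f\bar b_1$, so
\begin{align*}
\bar\partial_1\partial_2f
&=a_1(a_2f-fb_2)-(a_2f-fb_2)\bar b_1\\
&=(a_1a_2-a_2\bar a_1)f-f(b_1b_2-b_2\bar b_1)\\
&=\bw f-f\bw' ,
\end{align*}
where in the last step we added $\tau_2(\bar a_1f-f\bar b_1)=0$. By Lemmas
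\ref{lem:commute} and \ref{lem:Q}, the map $\bw'$ is $\co_{K_1}$-linear, with
characteristic polynomial $Q'$ over $K_1$. The composition thus has matrix $\bw I-W$,
where $W$ has entries in $\Phi_1(\co_{K_1})$ and characteristic polynomial $Q'$. All
entries of $\bw I-W$ lie in the commutative field $F[a_1,\bw]$, and row reduction over
that field gives
\[
\Nrd(\bw I-W)=\Nrd_B\big(Q'(\bw)\big)=\Res(Q^2,Q')=\rho^2 .
\]
Applying \eqref{degree} to both arrows of \eqref{two arrows}, we find that $\rho\ne0$
and $\len(Z)^2=|\rho|^{-2}$.
\end{proof}


\subsection{The intersection at high level}


\begin{proposition}\label{prop:high}
If $n>\ord_F(\rho)$, then $Y_1(n)\cap Y_2(n)\cong Z$.
\end{proposition}

\begin{proof}
Let $G$ be a deformation over $S$ to which $a_1$ and $a_2$ lift, and let
$t:M\to G(S)$ be any $\co_F$-linear map with $a_it=tb_i$ for both $i$. Then $\bw$ acts
on $G$, and $\bw t=t\bw'$. By Theorem \ref{thm:drinfeld}(1) the relation $Q(\bw)=0$
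holds on $G$, and hence
\[
Q(\bw)\,t=0,\qquad Q'(\bw)\,t=t\,Q'(\bw')=0 .
\]
The resultant $\rho$ lies in the ideal of $\co_F[T]$ generated by $Q$ and $Q'$. Thus
$\rho t=0$, and so
\begin{equation}\label{killed}
\pi^{n-1}t=0 .
\end{equation}

Suppose $(G,t)$ is an $S$-point of $Y_1(n)\cap Y_2(n)$. By \eqref{killed} its image in
$X(1)$ is $(G,0)$. By Theorem \ref{thm:drinfeld}(2), the corresponding map from the
coordinate ring of $X(1)$ to $S$ kills the maximal ideal. In other words, $S$ is a
$\kk$-algebra and $G$ is the constant deformation $\GG_S$. The lifts of the $a_i$ are
the constant ones by Theorem \ref{thm:drinfeld}(1), and so $t\in Z(S)$.

Conversely, let $S$ be a $\kk$-algebra and let $t\in Z(S)$. By \eqref{killed}, the
condition that $t$ be a structure of level $n$ on $\GG_S$ says only that $T^{q^{2h}}$
divides $[\pi]_\GG(T)$. This holds because $\GG$ has height $2h$. Hence $(\GG_S,t)$
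is a point of $Y_1(n)\cap Y_2(n)$, and the two functors agree.
\end{proof}


\subsection{Change of level}


Fix $n\ge m\ge0$. Let $U(m)\subset\GL_{2h}(\co_F)$ be the subgroup acting trivially
on $M/\pi^mM$. View $\Gamma=U(m)/U(n)$ as a group of automorphisms of $M/\pi^nM$, and
let $\Gamma_i\subset\Gamma$ be the subgroup of $\co_{K_i}$-linear elements. The group
$\Gamma$ acts on $X(n)$ over $X(m)$ by $t\mapsto tg^{-1}$, and $gY_2(n)$ is the cycle
defined by $g\Psi_2g^{-1}$ in place of $\Psi_2$.

\begin{lemma}\label{lem:regular}
Each $Y_i(m)$ is regular of dimension $h$, and $\pi\neq0$ on it. The maps
\[
X(n)\to X(m)\quad\mbox{and}\quad Y_i(n)\to Y_i(m)
\]
are finite and flat. After inverting $\pi$, they are torsors under $\Gamma$ and
$\Gamma_i$, respectively.
\end{lemma}

\begin{proof}
If $G$ is an $S$-point of $Y_i$, the action on its Lie algebra makes $S$ an
$\co_{K_i}$-algebra and $G$ a formal $\co_{K_i}$-module of height $h$. Thus $Y_i$ is
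itself a Lubin-Tate space for $K_i$, with coordinate ring
$\co_{\breve K_i}[[T_1,\ldots,T_{h-1}]]$.

At a geometric point of $Y_i[1/\pi]$, the Tate module of $G$ is a torsion-free
$\co_{K_i}$-module of rank $h$, and so is isomorphic to $M$. The assertions about
torsors now follow from Theorem \ref{thm:drinfeld}(3). In particular the finite map
$Y_i(m)\to Y_i$ is dominant, so $Y_i(m)$ has dimension $h$ and $\pi\ne0$ on it.

Let $m\ge1$, and let $e_1,\ldots,e_h$ be an $\co_{K_i}$-basis of $M$. On $Y_i(m)$ the
equations $t(e_1)=\cdots=t(e_h)=0$ imply $t=0$. By Theorem \ref{thm:drinfeld}(2)
these $h$ functions generate the maximal ideal, which proves regularity. Finally, a
finite local map between regular local rings of equal dimension is flat
\cite[Theorem 23.1]{Mat}.
\end{proof}

We also need the Koszul Euler characteristic \cite[Chapter IV, \S\S A.3 and B.2]{Se}.
Let $J$ be a proper ideal of a Noetherian local ring, with a fixed list of $h$
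generators. For a finite module $N$ such that $N/JN$ has finite length, let $\chi(N)$
be the alternating sum of the lengths of the Koszul homology modules. Then $\chi$ is
additive in short exact sequences, vanishes if $\dim N<h$, and equals the length of
$N/JN$ if $N$ is Cohen-Macaulay of dimension $h$.

\begin{proposition}\label{prop:average}
If $Y_1(n)\cap gY_2(n)$ has finite length for every $g\in\Gamma$, then
\[
\len\big(Y_1(m)\cap Y_2(m)\big)
=\frac{1}{\#\Gamma_1\cdot\#\Gamma_2}\sum_{g\in\Gamma}\len\big(Y_1(n)\cap gY_2(n)\big).
\]
\end{proposition}

\begin{proof}
Both $X(n)$ and $Y_1(n)$ are regular, so the ideal $J$ of $Y_1(n)$ in $X(n)$ has $h$
generators. Let $N\to N'$ be the map on coordinate rings induced by
\[
\bigsqcup_{g\in\Gamma/\Gamma_2}gY_2(n)\longrightarrow X(n)\times_{X(m)}Y_2(m),
\]
regarded as a map of modules over the coordinate ring of $X(n)$. By Lemma
\ref{lem:regular}, both modules are finite free over the coordinate ring of $Y_2(m)$.
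They are therefore Cohen-Macaulay of dimension $h$ and have no $\pi$-torsion.

The map becomes an isomorphism after inverting $\pi$, because a $\Gamma$-torsor is the
disjoint union of the translates of any $\Gamma_2$-subtorsor. Hence it is injective,
and its cokernel has dimension less than $h$. By hypothesis $N'/JN'$ has finite length.
So does $N/JN$, since the support of $N$ lies in that of $N'$. We conclude that
$\chi(N)=\chi(N')$, which says
\[
\len\big(Y_1(n)\times_{X(m)}Y_2(m)\big)
=\sum_{g\in\Gamma/\Gamma_2}\len\big(Y_1(n)\cap gY_2(n)\big).
\]
The scheme on the left is finite flat of degree $\#\Gamma_1$ over
$Y_1(m)\cap Y_2(m)$, again by Lemma \ref{lem:regular}.
\end{proof}


\subsection{The formula at every level}


Let $c(0)$ be as in Theorem \ref{thmA}, and put $c(m)=1$ for $m\ge1$.

\begin{theorem}\label{thm:final}
Assume that $(\Phi_1,\Phi_2)$ is regular semisimple. Then $|R(g)|\ne0$ for all
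$g\in\GL_{2h}(\co_F)$, and for every $m\ge0$
\[
\len\big(Y_1(m)\cap Y_2(m)\big)
=\frac{c(m)\cdot|d_1d_2|^{-h^2/2}}{\mathrm{vol}(U(m))}\int_{U(m)}\frac{dg}{|R(g)|}
<\infty .
\]
\end{theorem}

\begin{proof}
Write $\bw'_g$ and $\rho(g)$ for $\bw'$ and $\rho$ formed with the pair
$(\Psi_1,g\Psi_2g^{-1})$. By \eqref{rescale} and Proposition \ref{prop:order},
\[
|d_1d_2|^{h^2/2}\cdot|R(g)|=|\rho(g)|\neq0 .
\]
The function $\rho(g)^2=\det Q(\bw'_g)$ is continuous on the compact group $U(m)$, so
we may choose $n>m$ with $n>\ord_F(\rho(g))$ for all $g\in U(m)$. Propositions
\ref{prop:order} and \ref{prop:high} give
\[
\len\big(Y_1(n)\cap gY_2(n)\big)=|\rho(g)|^{-1}.
\]
In particular, the right hand side depends only on the image of $g$ in $\Gamma$, and
Proposition \ref{prop:average} becomes
\[
\len\big(Y_1(m)\cap Y_2(m)\big)
=\frac{\#\Gamma}{\#\Gamma_1\cdot\#\Gamma_2}\cdot\frac{1}{\mathrm{vol}(U(m))}
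\int_{U(m)}\frac{dg}{|\rho(g)|}.
\]
For $n\ge\max(m,1)$, increasing $n$ by one multiplies $\#\Gamma$ by $q^{4h^2}$ and
each $\#\Gamma_i$ by $q^{2h^2}$. The first factor on the right can therefore be
evaluated at $n=\max(m,1)$, where it is $c(m)$.
\end{proof}

Taking $m=0$ proves Theorem \ref{thmA}.


\appendix


\section{Relation to earlier work}


We check that our invariant is the one used in \cite{HL}, and then compare the proofs.


\subsection{The two definitions of $\bs$}
\label{ss:same s}


In \cite[\S2.2]{HL} each $\Phi_i$ is extended $K_3$-linearly to a map
$K\to A\otimes_FK_3$, and $\bs$ is introduced as
\[
\frac{\big(\Phi_1(y)-\Phi_2(\bar y)\big)^2}{(y-\bar y)^2},
\]
where $y$ generates $K$ over $K_3$ and $\bar y$ is its conjugate. Fix any $F$-algebra
map $K\to F^\sep$, and extend scalars along its restriction to $K_3$. In the notation
of the proof of Lemma \ref{lem:Q},
\[
\Phi_1(y)=\bar y+(y-\bar y)p_1,\qquad \Phi_2(\bar y)=\bar y+(y-\bar y)p_2 .
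\]
The quotient above becomes $(p_1-p_2)^2$, and so agrees with \eqref{ws} by
\eqref{projectors}. This agreement is also recorded in \cite[Proposition 2.4.1]{HL}.


\subsection{The earlier proofs}


The elements $\bw$ and $\bz$ come from \cite{HL}, and the conclusions of Lemmas
\ref{lem:commute}, \ref{lem:Q} and \ref{lem:rss} can be found in \cite[\S2]{HL}. The
nonvanishing of the resultant in \cite[Proposition 4.1.3]{HL} also ends with a
dimension count, but only after $D$ has been shown to be a quaternion algebra over $L$
and reconstructed from the invariant polynomial \cite[\S2.5]{HL}. Applying the count
directly to the matrix $C$ makes that structure theory unnecessary.

The length formula of Proposition \ref{prop:order} is the case of
\cite[Theorem 4.3.2]{HL} required for the main theorem. We have kept from
\cite[\S4.2]{HL} the idea of treating linear and conjugate-linear maps together, and
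of exchanging them by $\bz$. The single composition \eqref{two arrows} takes the place
of the height calculations and the Iwasawa decomposition of
\cite[\S\S4.2--4.3]{HL}. Li and Mihatsch \cite[\S4]{LM} obtain the same product of
discriminants and a resultant from a related computation for non-basic isogeny classes,
and we regard this step as a rearrangement of known ideas.

The new step is the proof of Proposition \ref{prop:high}. Viewing torsion points of
$\GG^{2h}$ as level structures on the constant deformation is an idea of Li. In
\cite{Li} it is used to match large Artinian neighborhoods of the closed points in the
tower and in $\GG^{2h}$, together with the cycles on them. One then shows that a large
enough neighborhood detects the whole intersection. The resulting
\cite[Theorem 4.1]{Li} also covers cycles defined by quasi-isogenies, which do not
occur in Theorem \ref{thm:final} and are not treated here. Mihatsch \cite{Mih} instead
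writes the multiplicity as the integral of a $\delta$-form on a Berkovich space, and
evaluates it at high level using Newton polygons. The relation \eqref{killed} avoids
both arguments, because it shows at once that the intersection lies over the closed
point of $X(1)$.

Finally, Proposition \ref{prop:average} is Li's projection formula argument, for which
\cite{HL} refers to the proof of \cite[Proposition 6.6]{Li}.


\end{document}
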